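# Vortex density and vortex motion from the interference fluctuations of a quantum fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the intensity correlations produced by randomly moving vortices when a two-dimensional quantum fluid is interfered with a copy of itself shifted by a distance $a$. A logarithmic combination of fringe harmonics is found to cancel Gaussian phase and log-density fluctuations of any strength. For an ideal gas of point vortices it is exactly linear in the vortex density, at every $a$, and is governed by one scaling function, which we obtain in closed form. It determines the vortex density and the full distribution of vortex displacements. For interacting vortices we prove the same law at small $a$, with an error bound, and deduce the ballistic scaling previously seen in simulations from the Gross-Pitaevskii equation in the small-core limit.

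## I. Introduction

The motion of quantized vortices controls phase ordering and turbulence in two-dimensional Bose fluids. In atomic gases, randomly placed vortices can be seen in a single interference image [1]. Fluids of exciton-polaritons [2] evolve so quickly that a camera usually averages them away. Single-shot interferometry has recently given the positions and charges of spontaneous vortices in an organic microcavity [3], but one image per realization does not give their motion. Two-point photon correlations have resolved the dynamics of a trapped condensate occupying two counter-rotating modes [4]. For superconductors, correlated magnetic noise has been proposed as a probe of vortex flow [5].

For an extended polariton fluid, Wouters [6] proposed to interfere the emission from two points at distance $a$ and to record the intensity correlation at a dark fringe. His simulations of a fluid with vortices gave correlation times $\tau\sim a$ and, at larger distances, $\tau\sim a^2$, which he attributed to ballistic and diffusive vortex motion. His analytical treatment was limited to the noninteracting gas. To our knowledge, the scaling function has not been derived, and no method has been given to remove the phonon background or to recover the vortex statistics from the signal.

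We address these three questions with two established ideas. The first is the ideal vortex gas, used by Mertens *et al.* [7] in an approximate theory of easy-plane magnets and by Chavanis and Sire [8] for velocity statistics. The second is the codifference, a logarithmic ratio of characteristic functions. Sums of two codifferences of opposite sign occur in the work of Rosiński and Żak [9] on infinitely divisible processes. Our observable adapts this construction to a Bose field whose amplitude also fluctuates.

The observable is defined in Sec. II. The ideal vortex gas is solved in Sec. III, and interacting vortices are treated in Sec. IV. Section V concludes, and the longer derivations are in the appendices.

## II. Interference intensity fluctuations

We work with a classical field $\psi$, whose averages represent normally ordered correlations. Let

$$\psi_{1,2}=\psi(\mathbf x\mp\mathbf a/2,\,t),\qquad \psi'_{1,2}=\psi(\mathbf x+\mathbf d\mp\mathbf a/2,\,t+\tau),$$

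where $\mathbf d$ is an optional offset of the second detector. With $n_i=|\psi_i|^2$ and $W=\psi_1^*\psi_2$, the intensity at interferometer phase $\theta$ is

$$I_\theta=|\psi_1+e^{i\theta}\psi_2|^2=n_1+n_2+e^{i\theta}W+e^{-i\theta}W^*. \tag{1}$$

The quantity studied in Ref. [6] is $g^{(2)}_I=\langle I_\theta I'_{\theta'}\rangle$ at a fringe minimum, with $\mathbf d=0$.

Scaling of its decay time does not by itself imply vortices. Take $\psi=\sqrt n\,e^{i\chi}$, where $\chi$ is a single-valued Gaussian phase of zero mean with two-time spectrum $2\pi\gamma F(k,\tau)/k^2$. Gaussian averaging gives

$$g^{(2)}_I-\langle I\rangle\langle I'\rangle=4|\langle W\rangle|^2(\cosh\Gamma-1),\qquad \Gamma=2\gamma\int\frac{dk}{k}\,[1-J_0(ka)]\,F(k,\tau). \tag{2}$$

Beyond the microscopic cutoff scales, sound waves with $F=\cos c_sk\tau$ make $\Gamma$ a function of $\tau/a$, a tendency already noticed in Ref. [6]. The diffusive phase mode of a pumped condensate [10], with $F=e^{-\mathcal Dk^2\tau}$, makes it a function of $\tau/a^2$.

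This background can be removed by scanning the interferometer phases. By Eq. (1), the harmonics $e^{i(\theta'+\theta)}$ and $e^{i(\theta'-\theta)}$ of $\langle I_\theta I'_{\theta'}\rangle$ are $\langle WW'\rangle$ and $\langle W^*W'\rangle$. The mean fringes give $\langle W\rangle$ and $\langle W'\rangle$, and correlating the individual arms gives $\langle n_in'_j\rangle$. Mean counts and two-photon coincidences therefore suffice to measure

$$\Lambda=\ln\frac{|\langle WW'\rangle|\,|\langle W^*W'\rangle|}{|\langle W\rangle|^2\,|\langle W'\rangle|^2}-\frac12\sum_{i,j=1}^2\ln\frac{\langle n_in'_j\rangle}{\langle n_i\rangle\langle n'_j\rangle}. \tag{3}$$

If $\psi$ is a product of independent factors, all averages factorize and their contributions to $\Lambda$ add. A deterministic factor contributes zero. So does a spatially uniform random factor with any statistics, because the two terms of Eq. (3) cancel.

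A factor $e^{\sigma+i\chi}$ with jointly Gaussian real fields $\sigma,\chi$ also contributes zero. For jointly Gaussian variables,

$$\langle e^{Y+Y'}\rangle=\langle e^Y\rangle\langle e^{Y'}\rangle\, e^{\mathrm{Cov}(Y,Y')}.$$

Apply this with $Y=\sigma_1+\sigma_2\pm i(\chi_2-\chi_1)$ and $Y'=\ln W'$. On adding the two signs and taking the real part, the first term of Eq. (3) becomes $2\,\mathrm{Cov}(\sigma_1+\sigma_2,\sigma_1'+\sigma_2')$. The subtracted term is $\frac12\sum_{ij}4\,\mathrm{Cov}(\sigma_i,\sigma'_j)$, which is the same. Hence $\Lambda$ vanishes identically for Gaussian phonons, whatever their strength, dispersion and damping.

The noninteracting gas provides a second reference case. For a stationary, homogeneous and isotropic chaotic field with normalized coherence $g^{(1)}(r,\tau)$, Wick's theorem gives, at $\mathbf d=0$,

$$\Lambda=\sum_{r=0,a}\ln\frac{1+|g^{(1)}(r,\tau)/g^{(1)}(a,0)|^2}{1+|g^{(1)}(r,\tau)|^2}\simeq 4\pi\rho a^2\,\frac{|g^{(1)}(0,\tau)|^2}{1+|g^{(1)}(0,\tau)|^2}. \tag{4}$$

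The last form holds as $a\to0$. It uses $g^{(1)}(a,0)\simeq1-\langle k^2\rangle a^2/4$ and the density of zeros $\rho=\langle k^2\rangle/4\pi$ [11]. The zeros of a wave field thus give a signal, but its decay time is independent of $a$ in this limit.

## III. The ideal vortex gas

Consider the field

$$\psi(\mathbf x,t)=\psi_0(\mathbf x,t)\prod_j f(|\mathbf x-\mathbf r_j(t)|)\,e^{iq_j\arg[\mathbf x-\mathbf r_j(t)]}. \tag{5}$$

The positions $\mathbf r_j(t)$ form a Poisson process of density $\rho$ in a disc of radius $L\to\infty$. Each vortex has a charge $q_j=\pm1$ and a displacement $\mathbf X_j=\mathbf r_j(t+\tau)-\mathbf r_j(t)$. The pairs $(q_j,\mathbf X_j)$ are independent of each other and of the positions, and their common distribution is arbitrary.

The background $\psi_0$ is independent of the vortices and is a product of independent factors of the three kinds that drop out of Eq. (3). The core profile satisfies $0\le f\le1$ and $1-f(r)^2\le\xi^2/r^2$, with $\xi\le a/2$.

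Our main result is

$$\boxed{\;\Lambda=2\rho a^2\left\langle S\!\left(\frac{\mathbf X-\mathbf d}{a}\right)\right\rangle+O\!\left(\rho\,\xi^2\ln\frac a\xi\right)\;} \tag{6}$$

where the average is over the displacement of one vortex and the constant in the error is absolute (Appendix A). No expansion in $\rho a^2$ is made. For point cores, which we assume in the rest of this section, Eq. (6) is exact at every density, distance and delay.

The scaling function is the overlap

$$S(\mathbf b)=\int d^2r\;u(\mathbf r)\,u(\mathbf r+\mathbf b),\qquad u=1-\cos\alpha, \tag{7}$$

where $\alpha(\mathbf r)$ is the angle subtended at $\mathbf r$ by a centred unit segment parallel to $\mathbf a$.

To give its closed form, write $\mathbf b$ as a complex number $b$ with the real axis along $\mathbf a$. Since $S$ is even and continuous, it suffices to take $\mathrm{Re}\,b>0$ and $b\neq 1$. Put $p_\pm=(1\pm b)/2$. Let $K,E$ be the complete elliptic integrals of modulus $p_-/p_+$, and $K_c,E_c$ the complementary ones. Appendix B shows that

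$$S(b)=\frac\pi2\ln(4|b|)+\mathcal A\left(\Big|\mu-\frac{b^2}{4}\Big|^2+\frac1{16}-\frac{|b|^2}{8}\right)-\frac{\pi^2}{\mathcal A}, \tag{8}$$

$$\mathcal A=\frac{4\,\mathrm{Re}(K^*K_c)}{|p_+|^2},\qquad \mu=p_+^2\,\frac{E_cK^*+(K-E)K_c^*}{2\,\mathrm{Re}(K^*K_c)}. \tag{9}$$

For small displacements,

$$S(\mathbf b)=2\pi\ln2-\frac\pi2-\frac\pi4\,(3b_\parallel^2+b_\perp^2)\ln\frac1{|b|}+O(|b|^2). \tag{10}$$

The zero-delay signal at $\mathbf d=0$ thus measures the vortex density with no adjustable parameter:

$$\Lambda(\tau=0)=\pi(4\ln2-1)\,\rho a^2\approx5.57\,\rho a^2. \tag{11}$$

This coefficient is only 11% below the value $2\pi$ that Eq. (4) gives for the very different state of free waves.

At finite delay, Eq. (6) can be inverted uniquely in two ways (Appendix C). At any single shift $\mathbf a$, the dependence of $\Lambda$ on $\mathbf d$ determines $\rho$ and the whole distribution of $\mathbf X$, that is, the self part of the van Hove function of the vortices. At $\mathbf d=0$, the dependence on $a$ of the signal $\bar\Lambda$, averaged over the direction of $\mathbf a$, determines $\rho$ and the distribution of $|\mathbf X|$.

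The second statement turns the scaling argument of Ref. [6] into an equivalence:

*$\bar\Lambda/a^2$ depends only on $\tau/a^\delta$ if and only if the distribution of $|\mathbf X|/\tau^{1/\delta}$ is independent of $\tau$.*

To see this, put $a=a_0\tau^{1/\delta}$. Then $\bar\Lambda/a^2$, as a function of $a_0$, is the transform (6) of the rescaled distribution, and this transform is one-to-one. Ballistic motion corresponds to $\delta=1$ and diffusion to $\delta=2$.

The uncombined correlation $g^{(2)}_I$ does not have this property. Take $\psi_0=\sqrt n$, $\theta=\theta'=\pi$, and unbiased charges independent of the displacements. As $L\to\infty$,

$$g^{(2)}_I=4n^2+2n^2e^{-\rho a^2\langle B(\mathbf X/a)\rangle},\qquad B=\frac{\pi^2}{\mathcal A}-\mathcal A\,\mathrm{Re}\big[(\mu-p_+^2)(\mu-p_-^2)^*\big]. \tag{12}$$

Since $B\simeq\pi|b|^2\ln(1/|b|)$ for small $b$, the exponent diverges as $a\to\infty$ at any fixed delay over which vortices move. The correlation time of $g_I^{(2)}$ therefore stops growing at large $a$ and eventually shrinks, even for purely ballistic or diffusive vortices. The collapse of $\Lambda/a^2$ persists at all $a$.

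## IV. Interacting vortices

In a real fluid the vortices are correlated with each other and with the sound field. When $a$ is small compared with the vortex spacing, Eq. (6) survives without any assumption of independence.

Let $\psi=\sqrt n\,e^{i\Theta}$ have uniform density in a periodic box, with $N$ singly quantized point vortices at density $\rho$. Averages are now taken over $\mathbf x$, and $\mathbf d=0$. Suppose that a length $\ell$ and a wave number $\kappa$ satisfy the following at both times:

1. The vortices, including periodic images, are at least $3\ell$ apart, and $|\mathbf X_j|\le\ell$.
2. At distances of at least $\ell/2$ from all vortices, $|\nabla\Theta|\le\kappa$.
3. Within $3\ell/2$ of vortex $j$, $|\nabla[\Theta-q_j\arg(\mathbf x-\mathbf r_j)]|\le\kappa$.

For $\eta=\kappa a\le1/4$, Appendix D shows that

$$\left.\begin{matrix}\Lambda\\[2pt] g^{(2)}_I/2n^2\end{matrix}\right\}=\frac{2\rho a^2}{N}\sum_{j=1}^NS\!\left(\frac{\mathbf X_j}{a}\right)+O(\rho a^2\eta+\eta^4), \tag{13}$$

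with absolute constants. When $\kappa\sim\sqrt\rho$, the error relative to the zero-delay signal is of order $a\sqrt\rho$. The bound is uniform in the displacements, so it covers ballistic and diffusive motion alike. Without vortices the sum is absent and the signal is $O(\eta^4)$, even for a non-Gaussian phase.

We can now pass to the Gross-Pitaevskii equation through a theorem of Colliander and Jerrard [12]. It concerns solutions on a torus, with zero momentum, in the limit of vanishing healing length $\xi$. The initial vorticity must concentrate on a neutral set of distinct unit vortices, and the initial energy must exceed the minimum for that configuration by $o(1)$. On a time interval independent of $\xi$, the vortices then follow the point-vortex equations. At each time the field stays bounded in every $L^p$ with $p<\infty$. Up to a global phase, it converges to the uniform-density field whose phase is harmonic away from the vortices.

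The convergence therefore holds in $L^4$, so all the spatial averages in Eq. (3) converge. The limiting field satisfies conditions 1–3 with fixed $\ell$ and $\kappa$ for short delays. Its displacements are $\mathbf X_j=\mathbf v_j\tau+o(\tau)$, where $\mathbf v_j$ are the point-vortex velocities. For any fixed speed $v_0$, Eq. (13) and the continuity of $S$ give

$$\lim_{a\to0}\lim_{\xi\to0}\frac{g^{(2)}_I(a,\tau=a/v_0)}{4n^2\rho a^2}=\frac1N\sum_{j=1}^NS\!\left(\frac{\mathbf v_j}{v_0}\right). \tag{14}$$

The same limit holds for $\Lambda/2\rho a^2$. This proves the ballistic collapse for these Gross-Pitaevskii solutions and identifies the limiting curve. The random-phase initial states simulated in Ref. [6] also contain sound, and are not covered by this theorem.

In a polariton experiment, an overall decay due to the finite lifetime cancels from $\Lambda$, although losses may still change the core size and the vortex motion. Static optical aberrations and independent Gaussian jitter of the interferometer phase cancel too.

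For an estimate of the time scale, take $\hbar/m=1\,\mu\mathrm m^2/\mathrm{ps}$, $\rho^{-1/2}=30\,\mu$m and $a=15\,\mu$m. A typical speed $v\sim\hbar\sqrt\rho/m$ gives $a/v\sim450$ ps, longer than the 80 ps resolution of Ref. [4]. Exact cancellation of phonons requires that the detectors resolve them as well. At large $\rho a^2$ the harmonics in Eq. (3) become exponentially small, so it is better to keep $a$ moderate and scan $\mathbf d$.

## V. Conclusions

The combination $\Lambda$ makes interference fluctuations a quantitative probe of random vortices. It rejects Gaussian phonons exactly, and for an ideal gas of point vortices it determines the density and the displacement distribution through the explicit kernel (8). The same kernel governs interacting vortices at small shifts, including Gross-Pitaevskii dynamics in the small-core limit. Correlated vortices at shifts comparable to their spacing, and pair creation or annihilation during the delay, remain to be treated.

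## Appendix A: Fluctuations in the ideal vortex gas

The factor $\psi_0$ drops out by Sec. II. For a Poisson process, $\langle\prod_jF_j\rangle=\exp[\rho\int d^2r\,\langle F-1\rangle]$, where the inner average is over $(q,\mathbf X)$ [13]. Consequently

$$\frac{\langle\prod_jF_jF'_j\rangle}{\langle\prod_jF_j\rangle\langle\prod_jF'_j\rangle}=\exp\Big[\rho\int d^2r\,\langle(F-1)(F'-1)\rangle\Big]. \tag{A1}$$

A vortex at $\mathbf x+\mathbf r$ multiplies $n_i$ by $f_i^2$ and $W$ by $f_1f_2e^{iq\alpha}$. Here $f_i=f(r_i)$, and $r_1,r_2$ are its distances to the two sampled points.

Apply Eq. (A1) to $WW'$ and $W^*W'$ and add the exponents. The imaginary part of $F$ cancels, and taking the modulus removes that of $F'$. Treating the four density correlations in the same way gives the exact result

$$\Lambda=2\rho\int d^2r\,\big\langle U(\mathbf r)U(\mathbf r+\mathbf X-\mathbf d)-h(\mathbf r)h(\mathbf r+\mathbf X-\mathbf d)\big\rangle, \tag{A2}$$

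with $U=1-f_1f_2\cos\alpha$ and $h=1-(f_1^2+f_2^2)/2$. Both functions are bounded and decay as $r^{-2}$, so the limit $L\to\infty$ exists. For $f=1$, Eq. (A2) is Eq. (6) without the error term.

For finite cores, put $H(r)=\min(1,\xi^2/r^2)$. Both $h$ and $|U-u(\mathbf r/a)|$ are at most $H(r_1)+H(r_2)$, while $u(\mathbf r/a)\le\min(2,a^2/2r^2)$ by Eq. (B2) below. The overlap of two radially decreasing functions is largest when they are concentric. Every correction to the integral in Eq. (A2) is therefore bounded by a fixed multiple of one of

$$\int d^2r\,H^2=2\pi\xi^2,\qquad\int d^2r\,H\min\!\Big(2,\frac{a^2}{2r^2}\Big)=4\pi\xi^2\Big(1+\ln\frac a{2\xi}\Big).$$

This proves Eq. (6).

Under the assumptions of Eq. (12), averaging over the charge replaces each phase factor by its cosine. The integrals in the exponents of $\langle W\rangle$ and $\langle WW'\rangle$ diverge with $L$, by Eqs. (B2) and (B5), so these averages vanish. The remaining one is $\langle W^*W'\rangle=n^2e^{-\rho a^2\langle B\rangle}$, with $B$ given by Eq. (B4). Equation (1) then gives Eq. (12).

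## Appendix B: The scaling function

Set $a=1$ and use the complex coordinate $z=\frac12\cosh(\lambda+i\nu)$. In these elliptic coordinates,

$$u=\frac{2\sin^2\nu}{\sinh^2\lambda+\sin^2\nu},\qquad d^2z=\tfrac14(\sinh^2\lambda+\sin^2\nu)\,d\lambda\,d\nu. \tag{B1}$$

Since $u\le2/\cosh^2\lambda$ and $|z|\le\frac12\cosh\lambda$, and since $|z|=L$ corresponds to $\lambda=\ln 4L+o(1)$,

$$u\le\min\!\Big(2,\frac1{2|z|^2}\Big),\qquad\int_{|z|<L}u\,d^2z=\frac\pi2\ln4L+o(1). \tag{B2}$$

Centre the two segments at $\mp b/2$. They subtend the angles

$$\alpha=\arg\frac{z-p_-}{z+p_+},\qquad\beta=\arg\frac{z-p_+}{z+p_-}.$$

With $w=z^2$ and $y^2=(w-p_+^2)(w-p_-^2)$,

$$\cos(\alpha-\beta)=\frac{\mathrm{Re}[(w-p_+^2)(w-p_-^2)^*]}{|y|^2},\qquad\cos(\alpha+\beta)=\frac{|w+p_+p_-|^2-|w|}{|y|^2}.$$

Substitute $z=p_+/\mathrm{sn}(p_+\zeta)$, with modulus $p_-/p_+$, so that $d^2z/|y|^2=d^2\zeta$. Then $w$ is an elliptic function of $\zeta$ with periods $\Omega_1=2K/p_+$ and $\Omega_2=2iK_c/p_+$. Its only pole is a double pole without residue at $\zeta=0$.

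The $z$ plane and one period cell each cover the $w$ plane twice, so integrals of functions of $w$ over them agree. The cell has area $\mathrm{Im}(\Omega_1^*\Omega_2)=\mathcal A$. The result depends only on the period lattice, so either side of a branch cut of $K_c,E_c$ may be used.

The integrals of $w\,d\zeta$ along the two periods are $P_1=2p_+(K-E)$ and $P_2=2ip_+E_c$. Equation (9) states that $P_2\Omega_1^*-P_1\Omega_2^*=2i\mathcal A\mu$. Legendre's relation states that $P_1\Omega_2-P_2\Omega_1=-2\pi i$. Together they give

$$P_j=\mu\,\Omega_j-\frac\pi{\mathcal A}\,\Omega_j^*.$$

For constants $c,c'$, let $F$ and $G$ be the odd primitives of $w-c$ and $w-c'$ with respect to $\zeta$. By Stokes' theorem, the integral of $(w-c)(w-c')^*$ over the cell with the pole cut out equals $(2i)^{-1}\oint G^*dF$.

On the contour $|z|=L$ around the pole, both primitives have the form $-z+\mathrm{const}/z+O(z^{-3})$. The cross terms vanish on angular integration, so this contour contributes $\pi L^2+o(1)$. The edges of the cell contribute

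$$\frac1{2i}\big[(P_2-c\Omega_2)(P_1-c'\Omega_1)^*-(P_1-c\Omega_1)(P_2-c'\Omega_2)^*\big].$$

Inserting the expression for $P_j$ yields

$$\int_{|z|<L}\frac{(w-c)(w-c')^*}{|y|^2}\,d^2z=\pi L^2+\mathcal A(\mu-c)(\mu-c')^*-\frac{\pi^2}{\mathcal A}+o(1). \tag{B3}$$

The one remaining integral follows from elliptic coordinates in the $w$ plane, whose foci $p_\pm^2$ are a distance $|b|$ apart:

$$\int_{|z|<L}\frac{|w|}{|y|^2}\,d^2z=\frac12\int_{|w|<L^2}\frac{d^2w}{|w-p_+^2|\,|w-p_-^2|}=\pi\ln\frac{4L^2}{|b|}+o(1).$$

Hence, up to terms that vanish as $L\to\infty$,

$$B\equiv\int[1-\cos(\alpha-\beta)]\,d^2z=\frac{\pi^2}{\mathcal A}-\mathcal A\,\mathrm{Re}\big[(\mu-p_+^2)(\mu-p_-^2)^*\big], \tag{B4}$$

$$B_+\equiv\int_{|z|<L}[1-\cos(\alpha+\beta)]\,d^2z=\frac{\pi^2}{\mathcal A}-\mathcal A\,|\mu+p_+p_-|^2+\pi\ln\frac{4L^2}{|b|}. \tag{B5}$$

Expanding $(1-\cos\alpha)(1-\cos\beta)$ and using Eq. (B2) gives $S=\pi\ln4L-(B+B_+)/2$. The cutoff cancels. Substituting $p_\pm^2=(1+b^2)/4\pm b/2$ and $p_+p_-=(1-b^2)/4$ gives Eq. (8).

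The value at $b=0$ can be found independently. By the inscribed-angle theorem, the region $|\alpha|>\phi$ has area $(\pi-\phi+\sin\phi\cos\phi)/(2\sin^2\phi)$. Thus

$$S(0)=\int_0^\pi(\pi-\phi+\sin\phi\cos\phi)\tan\frac\phi2\,d\phi=2\pi\ln2-\frac\pi2,$$

in agreement with the limit of Eq. (8).

For the next term, write $S(0)-S(\mathbf b)=\frac12\int[u(\mathbf r+\mathbf b)-u(\mathbf r)]^2d^2r$. The discs of radius $2|b|$ about the two endpoints contribute $O(|b|^2)$, as does the region beyond a fixed distance from both. In between, in polar coordinates $(r,\varphi)$ about an endpoint, $\nabla u=\pm\hat{\boldsymbol\varphi}\sin\varphi/r+O(1)$ and the second derivatives are $O(r^{-2})$. Each endpoint therefore contributes

$$\frac12\ln\frac1{|b|}\int_0^{2\pi}\sin^2\varphi\,(\mathbf b\cdot\hat{\boldsymbol\varphi})^2\,d\varphi+O(|b|^2),$$

which gives Eq. (10). The same calculation without the factor $\sin^2\varphi$ gives $B\simeq\pi|b|^2\ln(1/|b|)$.

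For large $b$, one of the two arguments of $u$ in Eq. (7) has length at least $|b|/2$. Equation (B2) and the Schwarz inequality then give $S=O(1/|b|)$.

## Appendix C: Uniqueness of the displacement distribution

First fix $a=1$. By Eqs. (6) and (7), $\Lambda(\mathbf d)$ is the Fourier transform of an integrable function proportional to $\rho\,|\hat u(\mathbf k)|^2\langle e^{i\mathbf k\cdot\mathbf X}\rangle$. If $\hat u\ne0$ almost everywhere, this fixes the continuous function $\rho\langle e^{i\mathbf k\cdot\mathbf X}\rangle$, and with it $\rho$ and the distribution of $\mathbf X$.

To show that $\hat u\neq0$ almost everywhere, take $\alpha=\arg[(z-\frac12)/(z+\frac12)]$. Then

$$(z^2-\tfrac14)\,\partial_ze^{\pm i\alpha}=\pm\tfrac12e^{\pm i\alpha}.$$

No delta functions arise, because $e^{\pm i\alpha}$ is bounded and its gradient is locally integrable. With $k=k_x+ik_y$, the Fourier transforms $\Phi_\pm$ of $e^{\pm i\alpha}$ obey

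$$(4\partial_{k^*}^2+\tfrac14)(k^*\Phi_\pm)=\pm i\,\Phi_\pm.$$

For $k\ne0$ this equation is elliptic with analytic coefficients, so its distributional solutions are real analytic there [14]. The same then holds for $\hat u=-(\Phi_++\Phi_-)/2$ on the connected set $k\ne0$. Since $u$ is a nonzero square-integrable function, $\hat u$ does not vanish identically on this set, and its zeros have measure zero.

Now take $\mathbf d=0$, and let $\bar S$ be the angular average of $S$. The data are

$$M(a)=\frac{\bar\Lambda}{2a^2}=\rho\,\langle\bar S(|\mathbf X|/a)\rangle.$$

The limit $M(\infty)=\rho S(0)$ fixes $\rho$. The difference $M(a)-M(a/e)$ is $\rho$ times the convolution, in the variable $\ln a$, of the distribution of $\ln|\mathbf X|$ on $\mathbf X\ne0$ with the kernel $\bar S(e^{-v})-\bar S(e^{1-v})$.

By Appendix B this kernel decays exponentially as $v\to\pm\infty$, and its integral is $S(0)\ne0$. Its Fourier transform is therefore analytic in a strip and has only isolated zeros. The distribution of $|\mathbf X|$ away from zero is thus determined, and the remaining probability lies at zero.

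## Appendix D: Error bound for interacting vortices

Set $n=1$. If $N\ge1$, the circulation around a circle of radius $\ell/2$ forces $\kappa\ell\ge2$, so that $a/\ell\le\eta/2$. The discs of radius $3\ell/2$ are disjoint, so $\rho\ell^2\le4/9\pi$. If $N=0$, the argument below holds with $T=0$ and $\rho=0$.

The dark-fringe amplitude of a single vortex is $s(\mathbf r)=\sqrt{2u(\mathbf r/a)}\le\min(2,a/r)$. Define $T(\mathbf x)=s(\mathbf x-\mathbf r_j)$ within $\ell$ of vortex $j$, and $T=0$ elsewhere. Direct integration and the Schwarz inequality give

$$\langle T\rangle\le2\pi\rho a\ell\le\eta,\qquad\langle T^3\rangle\le6\pi\rho a^2,\qquad\langle T^2\rangle^2\le6\pi\rho a^2\eta\le\eta^3. \tag{D1}$$

Integrate $\nabla\Theta$ along the segment joining the sampled points. By conditions 2 and 3, the phase of $W$ lies within $\eta$ of the single-vortex value inside the discs of radius $\ell$, and within $\eta$ of zero outside them. In particular, $\big||W-1|-T\big|\le\eta$.

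Let $\epsilon$ be the larger of $1-\mathrm{Re}\langle W\rangle$ and $1-\mathrm{Re}\langle W'\rangle$. Since $1-\mathrm{Re}\langle W\rangle=\frac12\langle|W-1|^2\rangle\le\langle T^2\rangle+\eta^2$, Eq. (D1) gives

$$\epsilon\le\tfrac3{16},\qquad\epsilon^2=O(\rho a^2\eta+\eta^4). \tag{D2}$$

Also $|\mathrm{Im}\langle W\rangle|\le\eta$, because $\sin\alpha$ integrates to zero over each disc by reflection symmetry. The phase $\vartheta=\arg\langle W\rangle$ therefore satisfies $|\vartheta|\le2\eta$. The intensity at the fringe minimum is $D^2$, where $D=|W-e^{i\vartheta}|$ and $|D-T|\le3\eta$. Hence

$$|D^2D'^2-T^2T'^2|\le(T+3\eta)^2(T'+3\eta)^2-T^2T'^2=O\big(\eta\,T^3+\eta\,T'^3+\eta^4\big).$$

By Eq. (D1), the average of this bound is $O(\rho a^2\eta+\eta^4)$.

By condition 1, the disc of one vortex at time $t$ does not overlap the disc of any other at time $t+\tau$. Thus $\langle T^2T'^2\rangle$ is a sum of single-vortex overlaps. Extending each to the whole plane changes it by at most

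$$2\Big(\int_{r>\ell}s^4\,d^2r\Big)^{1/2}\Big(\int s^4\,d^2r\Big)^{1/2}=O(a^3/\ell)=O(a^2\eta).$$

The extended overlap equals $4a^2S(\mathbf X_j/a)$. This proves Eq. (13) for $g_I^{(2)}=\langle D^2D'^2\rangle$.

For $\Lambda$, the density term in Eq. (3) vanishes. Put $Z=W/\langle W\rangle-1$. Its mean square is at most $(1-\epsilon)^{-2}-1$, which is $O(\epsilon)$ and below $0.52$. The logarithms can therefore be expanded with a uniform remainder:

$$\Lambda=\ln|1+\langle ZZ'\rangle|+\ln|1+\langle Z^*Z'\rangle|=2\langle\mathrm{Re}Z\;\mathrm{Re}Z'\rangle+O(\epsilon^2).$$

Here $\mathrm{Re}Z=-(D^2-\langle D^2\rangle)/(2|\langle W\rangle|)$. Using $1-\epsilon\le|\langle W\rangle|\le1$, $\langle D^2\rangle\le2\epsilon$ and $\langle D^2D'^2\rangle\le8\epsilon$, we find

$$\Lambda=\tfrac12\langle D^2D'^2\rangle+O(\epsilon^2).$$

Together with Eq. (D2), this completes the proof of Eq. (13).
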